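# Until and Release in Extended Computation Tree Logic: Two Fixed Points of One Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axelsson, Hague, Kreutzer, Lange and Latte showed that CTL can still be model checked in polynomial time when its until operator is constrained by pushdown automata and its release operator by deterministic ones. Their proof invokes two algorithms for pushdown systems, one for reachability and one for LTL. We give a short, self-contained proof in which until is the least and release the greatest fixed point of the same one-line map on a finite set of triples. It needs no automata on infinite words, no search for repeating heads and no elimination of $\varepsilon$-loops. We also derive the accompanying EXPTIME and PSPACE bounds.

## 1 Introduction

The polynomial-time model checking algorithm for CTL is easy to explain: until is a least fixed point, release is a greatest fixed point, and both are found by iteration [9]. Extended Computation Tree Logic [2] attaches a formal language to each of these operators. With context-free languages it can specify non-regular behaviour, such as that of an unbounded buffer.

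The main result of Axelsson et al. [2, Thm. 6.1] is that model checking over finite systems remains in P, provided that the automata on release operators are deterministic. The same theorem gives EXPTIME and PSPACE bounds when these automata are nondeterministic but visibly pushdown or finite, respectively.

The difficult operator is release. Its witness may be an infinite path along which the stack grows, so that no configuration ever repeats. The original proof leaves this difficulty to LTL model checking for pushdown systems [4].

We show that the explanation for plain CTL carries over. Pushdown reachability is classically computed as the least fixed point of a map on triples (state, stack symbol, state). Once the system has a state $\top$ which simply empties the stack, the *greatest* fixed point of that map decides whether one can reach $\top$ *or run forever*. So the algorithm for release is the algorithm for until, started from the full set instead of the empty set. The two also share half of their correctness proof.

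We prove all three bounds, with both the system and the formula as input. The only external result used is Savitch's theorem NPSPACE = PSPACE [16], and only for the PSPACE bound.

Sect. 2 recalls the logic, Sect. 3 compares the argument with earlier ones, Sect. 4 contains the proof, and Sect. 5 concludes.

## 2 Extended Computation Tree Logic

A *labelled transition system* (LTS) over a finite alphabet $\Sigma$ is a triple $\mathcal T=(\mathcal S,\to,\ell)$, where ${\to}\subseteq\mathcal S\times\Sigma\times\mathcal S$ and $\ell(s)$ is the set of propositions true at $s$. A *path* $s_0\xrightarrow{a_1}s_1\xrightarrow{a_2}\cdots$ is always maximal: it is infinite or ends in a state without successors. Every finite sequence of consecutive transitions extends to a path.

For classes $\mathfrak A,\mathfrak B$ of automata, the logic CTL[$\mathfrak A,\mathfrak B$] of [2] is built from propositions, boolean connectives and two temporal operators, in which $\mathcal A\in\mathfrak A$ and $\mathcal B\in\mathfrak B$.

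- $s_0\models\mathtt E(\varphi\,\mathtt U^{\mathcal A}\psi)$ iff some path from $s_0$ has a position $n$ such that $a_1\dots a_n\in L(\mathcal A)$, $s_n\models\psi$, and $s_i\models\varphi$ for all $i<n$.
- $s_0\models\mathtt E(\varphi\,\mathtt R^{\mathcal B}\psi)$ iff on some path from $s_0$, every position $n$ with $a_1\dots a_n\in L(\mathcal B)$ and $s_n\not\models\psi$ is preceded by a position $i<n$ with $s_i\models\varphi$.

The size of a formula counts its distinct subformulas and the sizes of its automata.

**Automata.** A *pushdown automaton* (PDA) has states $Q$, an initial state $q_0$, final states $F$, a stack alphabet $\Gamma$, and finitely many rules $q\gamma\xrightarrow{a}q'w$ with $\gamma\in\Gamma$, $w\in\Gamma^*$ and $a\in\Sigma\cup\{\varepsilon\}$. Such a rule reads $a$ and turns a configuration $q\gamma v$ into $q'wv$. A word is accepted if some run from $q_0\bot$ reads it and ends in a final state. We assume that the bottom symbol $\bot$ is never removed, which can be arranged by placing a fresh symbol under the initial stack.

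A PDA is *deterministic* (DPDA) if each pair $q\gamma$ has at most one rule for each $a$, and a pair with an $\varepsilon$-rule has no other rule. By adding a rejecting sink we make every DPDA *complete*: each pair without an $\varepsilon$-rule has a rule for every letter. Infinite sequences of $\varepsilon$-moves are allowed.

A *visibly pushdown automaton* (VPA) [1] has no $\varepsilon$-rules, and its alphabet is partitioned into calls, returns and internal letters. It pushes one symbol other than $\bot$ on a call, pops one on a return (except that $\bot$ is read and left in place), and leaves the stack alone on an internal letter. Only returns inspect the stack. The variant in which all rules may inspect or rewrite the top symbol reduces to this one by keeping that symbol in the state. A nondeterministic finite automaton (NFA) is a VPA with internal letters only.

*Example.* Following the buffer scenario of [2], let $L$ consist of the words with more *consume* than *produce* actions. A DPDA $\mathcal B$ recognises $L$ by counting on its stack, and $\mathtt E(\mathtt{ff}\,\mathtt R^{\mathcal B}\mathtt{ff})$ says that some path never underflows the buffer. This holds in a single state with a *produce* loop, although $\mathcal B$ never repeats a configuration on the witnessing path.

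## 3 Related Techniques

The proof in [2] forms a product of the system with the automaton, as we do. For until it computes the predecessors of a regular set of configurations, and for release it checks an LTL formula, in both cases by citing [4]. The products there are written for automata that read a letter in every step. We also cover $\varepsilon$-rules, which are needed to obtain all deterministic context-free languages. Later work on logics with language parameters quotes the theorem from [2]; see [12].

The usual polynomial-time methods for finding infinite pushdown runs have several stages [4, 10]. They compute reachability information, use it to find repeating heads $p\gamma\Rightarrow^+p\gamma v$, and then decide whether such a head is reachable. They also need a lemma which extracts a repeating head from an infinite run. Related methods for grammars combine summaries with a search for lassos [15]. One could instead combine König's lemma with the finiteness test for context-free languages, but that test too is a reachability computation followed by a cycle search. The proof below handles release by a single iteration with none of these stages.

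Several ingredients are borrowed.

- Our map $\Phi$ is the saturation step of [4, 11]. The description of its least fixed point in Lemma 4.2(1) is classical, and cutting a run where it first uncovers a stack symbol goes back to Büchi [5]. See the survey [7].
- Cachat [6] and Hague and Ong [13] use greatest fixed points in saturation for games and for the $\mu$-calculus. Their more general constructions use alternating automata and projections between copies of the states, and take exponential time.
- Reading the rules for terminating evaluation coinductively is studied by Leroy and Grall [14]. Charguéraud [8] and Bach Poulsen and Mosses [3] capture divergence in this way by propagating a special outcome. Our state $\top$ plays that role, and Lemma 4.2(2) is a pushdown counterpart of their idea.
- Lemma 4.5 is the determinisation theorem of Alur and Madhusudan [1]. We include a version of its proof for completeness.

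The contribution here is to use the coinductive reading as a polynomial-time algorithm, and to obtain the theorem directly from it.

## 4 Model Checking

The table shows how each case is decided.

| Operator | Automata | Method | Bound |
|---|---|---|---|
| until | PDA | least fixed point | P |
| release | DPDA | greatest fixed point | P |
| release | VPA | determinise first | EXPTIME |
| release | NFA | determinise on the fly | PSPACE |

**Theorem 4.1** ([2, Thm. 6.1])**.** *Over finite transition systems, model checking is in P for* CTL[PDA, DPDA]*, in EXPTIME for* CTL[PDA, VPA]*, and in PSPACE for* CTL[PDA, NFA]*.*

We evaluate the subformulas from the inside out, recording each result as a fresh proposition. Boolean connectives are immediate. It is therefore enough to decide $\mathtt E(x\,\mathtt U^{\mathcal A}y)$ and $\mathtt E(x\,\mathtt R^{\mathcal B}y)$, for propositions $x$ and $y$, within the bounds in the table.

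### 4.1 Two Fixed Points

A *pushdown system* has a finite set $P$ of states, a finite stack alphabet $\Gamma$ and finitely many unlabelled rules $p\gamma\to rw$. These induce steps $p\gamma v\Rightarrow rwv$. A configuration with empty stack is written as its state alone and has no successor. We require a state $\top\in P$ whose rules are $\top\gamma\to\top$ for all $\gamma\in\Gamma$.

Regard a set $M\subseteq P\times\Gamma\times P$ as the transitions of a finite automaton. Write $M(p,w,q)$ if this automaton can go from $p$ to $q$ reading $w$. In particular, $M(p,\varepsilon,q)$ means $p=q$. Define

$$\Phi(M)\ :=\ \{(p,\gamma,q)\mid M(r,w,q)\text{ for some rule }p\gamma\to rw\}.$$

The map $\Phi$ is monotone and computable in polynomial time. Iterating it from $\emptyset$ and from $P\times\Gamma\times P$ yields fixed points $\mu$ and $\nu$, respectively, within $|P|^2|\Gamma|$ rounds. So both are computable in polynomial time. By induction along the iterations, $\Phi(M)\subseteq M$ implies $\mu\subseteq M$, and $M\subseteq\Phi(M)$ implies $M\subseteq\nu$.

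**Lemma 4.2.** *For every configuration $pw$:*

1. *$\mu(p,w,\top)$ iff $pw\Rightarrow^*\top$.*
2. *$\nu(p,w,\top)$ iff $pw\Rightarrow^*\top$ or $pw$ has an infinite run.*

*Proof.* Let $M$ be any fixed point and $w\neq\varepsilon$. Applying $M=\Phi(M)$ to the first letter of $w$ gives

$$M(p,w,\top)\quad\text{iff}\quad M(r,u,\top)\text{ for some step }pw\Rightarrow ru.\tag{$*$}$$

Moreover, $M(p,\varepsilon,\top)$ holds iff $p=\top$. Using $(*)$ backwards along a run to $\top$ proves "if" in Part 1. Using it forwards for as long as the stack is nonempty builds a run which is infinite or ends in $\top$. This proves "only if" in Part 2.

For "only if" in Part 1, let $R:=\{(p,\gamma,q)\mid p\gamma\Rightarrow^*q\}$. By concatenating runs, $R(p,w,q)$ implies $pw\Rightarrow^*q$. Hence $\Phi(R)\subseteq R$, so $\mu\subseteq R$, and $\mu(p,w,\top)$ implies $pw\Rightarrow^*\top$.

For "if" in Part 2, write $pw\leadsto q$ if $pw\Rightarrow^*q$, or if $q=\top$ and $pw$ has an infinite run. Let $D:=\{(p,\gamma,q)\mid p\gamma\leadsto q\}$. We show by induction on $|w|$ that

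$$pw\leadsto q\quad\text{implies}\quad D(p,w,q).\tag{$**$}$$

If $w=\varepsilon$ then $p=q$. If $w=\gamma v$, it suffices to find a state $t$ with $p\gamma\leadsto t$ and $tv\leadsto q$. Take a run witnessing $p\gamma v\leadsto q$.

- If its stack height ever drops to $|v|$, the first such configuration has the form $tv$, and this $t$ works.
- Otherwise the run is infinite and never touches $v$. Then $q=\top$ and $p\gamma\leadsto\top$. Since $\top v\Rightarrow^*\top$, the state $t=\top$ works.

Now a run witnessing $p\gamma\leadsto q$ starts with a rule $p\gamma\to rw$ such that $rw\leadsto q$. By $(**)$ this gives $D\subseteq\Phi(D)$, so $D\subseteq\nu$. Applying $(**)$ with $q=\top$ finishes the proof. □

*Remark.* The state $\top$ matters even when it is unreachable. The single rule $p\gamma\to p\gamma\beta$ gives an infinite run, but without $\top$ the greatest fixed point would be empty, since no rule reads $\beta$. With $\top$, the triple $(p,\gamma,\top)$ survives, supported by itself and by $(\top,\beta,\top)$.

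### 4.2 Until and Release

The *product* of a finite LTS and a PDA is the pushdown system with states $(Q\times\mathcal S)\cup\{\top\}$, the rules for $\top$, and the following rules.

$$\begin{aligned}
&\text{(silent)}&(q,s)\gamma&\to(q',s)w&&\text{if }q\gamma\xrightarrow{\varepsilon}q'w,\\
&\text{(letter)}&(q,s)\gamma&\to(q',s')w&&\text{if }q\gamma\xrightarrow{a}q'w\text{ and }s\xrightarrow{a}s'\text{ for some }a\in\Sigma.
\end{aligned}$$

It has polynomial size. For each operator we delete some rules and add some *exits*, which are rules of the form $(q,s)\gamma\to\top$.

**Lemma 4.3.** *For a PDA $\mathcal A$, one can decide $s_0\models\mathtt E(x\,\mathtt U^{\mathcal A}y)$ in polynomial time.*

*Proof.* Keep the letter rules at $(q,s)$ only if $s\models x$. Add an exit at $(q,s)\gamma$ whenever $q\in F$ and $s\models y$.

A finite run from $(q_0,s_0)\bot$ without exits is then exactly a sequence $s_0\xrightarrow{a_1}\cdots\xrightarrow{a_n}s_n$ with $s_i\models x$ for all $i<n$, together with a run of $\mathcal A$ on $a_1\dots a_n$. An exit can follow iff that run is accepting and $s_n\models y$. So the formula holds iff $(q_0,s_0)\bot\Rightarrow^*\top$. By Lemma 4.2, this means $((q_0,s_0),\bot,\top)\in\mu$. □

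**Lemma 4.4.** *For a DPDA $\mathcal B$, one can decide $s_0\models\mathtt E(x\,\mathtt R^{\mathcal B}y)$ in polynomial time.*

*Proof.* Add an exit at $(q,s)\gamma$ whenever $q\gamma$ has no $\varepsilon$-rule and $s$ either satisfies $x$ or has no successor. Call $(q,s)$ *bad* if $q\in F$ and $s\not\models y$. Delete all rules leaving bad states, exits included. We claim that

$$s_0\models\mathtt E(x\,\mathtt R^{\mathcal B}y)\quad\text{iff}\quad\text{some run from }(q_0,s_0)\bot\text{ is infinite or ends in }\top.\tag{$\dagger$}$$

By Lemma 4.2 the right-hand side means $((q_0,s_0),\bot,\top)\in\nu$, so the claim proves the lemma.

On the labels of a path $\pi=s_0\xrightarrow{a_1}s_1\cdots$, the automaton $\mathcal B$ has a unique maximal run. For a position $n$ of $\pi$, let *phase* $n$ consist of the configurations of this run at which exactly $n$ letters have been read. A nonempty phase either ends in a configuration without an $\varepsilon$-move or is infinite. In the second case all later phases are empty.

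By determinism, $a_1\dots a_n\in L(\mathcal B)$ iff phase $n$ contains a final state. Call phase $n$ *bad* if it contains a state $q$ with $(q,s_n)$ bad. Then $\pi$ witnesses the formula iff for every bad phase $n$ there is an $i<n$ with $s_i\models x$.

Suppose that $\pi$ is a witness. Run the product along $\pi$, taking an exit at the first opportunity. The run enters phase $n$ only if $x$ fails at $s_0,\dots,s_{n-1}$, so it meets no bad state. At the end of a phase it either exits or, since $\mathcal B$ is complete, follows the next transition of $\pi$. Hence it is infinite or ends in $\top$.

Conversely, take a run which is infinite or ends in $\top$. Its letter steps trace a sequence of transitions from $s_0$, which we extend to a path $\pi$ if necessary. Letter steps and exits occur only at the ends of phases, so the run traverses in full every phase that it enters. None of these phases is bad, because bad states have no rules.

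If the run does not enter phase $n$, there are two possibilities. Either an earlier phase is infinite, so phase $n$ is empty and not bad. Or the run exits in a phase $i<n$, and then $s_i\models x$ because $s_i$ has a successor. Thus $\pi$ is a witness. □

Lemmas 4.3 and 4.4 give the polynomial bound of Theorem 4.1.

### 4.3 Nondeterministic Automata on Release

**Lemma 4.5** ([1])**.** *A VPA $\mathcal B$ can be converted into an equivalent DPDA in exponential time.*

*Proof.* The states of the DPDA are the relations $H\subseteq Q\times Q$. Its stack symbols are $\bot$ and the sets $G\subseteq Q\times\Gamma\times Q$. A configuration $HG_1\dots G_k\bot$ *represents* each configuration $q\gamma_1\dots\gamma_k\bot$ of $\mathcal B$ for which there is a chain

$$(q,p_0)\in H,\quad(p_0,\gamma_1,p_1)\in G_1,\quad\dots,\quad(p_{k-1},\gamma_k,p_k)\in G_k.$$

The initial state is $\{(q_0,q_0)\}$. In state $H$, a letter $a$ is processed as follows.

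- If $a$ is internal, or is a return read on $\bot$, go to the set of all $(q',p)$ such that some $(q,p)\in H$ has a corresponding $a$-move from $q$ to $q'$.
- If $a$ is a call, push the set $G$ of all $(q',\gamma,p)$ such that some $(q,p)\in H$ has an $a$-move from $q$ to $q'$ pushing $\gamma$. Go to $\{(q',q')\mid(q',\gamma,p)\in G\text{ for some }\gamma,p\}$.
- If $a$ is a return and $G$ is on top, pop $G$. Go to the set of all $(q',p')$ for which there are $(q,p)\in H$ and $(p,\gamma,p')\in G$ with an $a$-move from $q$ to $q'$ popping $\gamma$.

Substituting these definitions into the chain shows that each move replaces the represented set by the set of its $a$-successors. Each move also preserves the property that every element of $H$, or of any $G_i$, can be continued to a chain down to the bottom of the stack. After reading a word, the first components of $H$ are therefore exactly the states that $\mathcal B$ can reach on that word. Declare $H$ final if one of them is in $F$.

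There are $2^{|Q|^2}$ states and $2^{|Q|^2|\Gamma|}+1$ stack symbols, and each rule is computable in polynomial time. □

Lemma 4.5 followed by Lemma 4.4 decides release for VPA in exponential time.

**Lemma 4.6.** *For an NFA $\mathcal B$, one can decide $s_0\models\mathtt E(x\,\mathtt R^{\mathcal B}y)$ in polynomial space.*

*Proof.* Apply $(\dagger)$ to the subset automaton of $\mathcal B$, without constructing it. The runs in question lie in a graph with $N=2^{|Q|}|\mathcal S|+1$ vertices, namely $\top$ and the configurations $(U,s)\bot$ with $U\subseteq Q$. Its edges can be tested in polynomial time.

After adding a loop at $\top$, the right-hand side of $(\dagger)$ says that there is an infinite walk from the initial vertex. Equivalently, there is a walk with $N$ edges. Guess this walk, storing only the current vertex and a binary counter. This uses polynomial space, and Savitch's theorem removes the nondeterminism. □

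All four rows of the table are now established, which proves Theorem 4.1. □

## 5 Conclusion and Further Work

Model checking CTL[PDA, DPDA] is polynomial for the same reason as model checking CTL: each temporal operator is a single extremal fixed point over a set of polynomial size. The stack only forces the iteration to run over triples instead of states. Cycles, unbounded stack growth and endless $\varepsilon$-moves are all infinite runs, and the greatest fixed point finds them without telling them apart.

The proof also supplies simple certificates for release formulas: any set $M\subseteq\Phi(M)$ containing $((q_0,s_0),\bot,\top)$ is one. A natural next step is a formally verified model checker built on Lemma 4.2.
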